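\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\ovl}{\overline}
\newcommand{\vp}{\varepsilon}
\newcommand{\Hs}{\mathcal H}
\newcommand{\BH}{\mathbb B(\mathcal H)}
\newcommand{\M}{\mathbb M}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}

\title[Near inclusions and unitaries close to the identity]{Near inclusions implemented by unitaries close to the identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the separable C$^*$-algebras $B$ for which all small near inclusions $A\subseteq_\gamma B$ are implemented by unitaries close to the identity. They are the algebras having a scattered ideal of finite height with subhomogeneous quotient. The same condition characterises the algebras whose hereditary subalgebras all satisfy the strong form of the Kadison--Kastler conjecture, and it decides that conjecture for each stable separable C$^*$-algebra.
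\end{abstract}

\section{Introduction}

The subject of this paper is the size of the unitaries which implement near inclusions. For C$^*$-algebras $A$ and $B$ on a Hilbert space, $A\subseteq_\gamma B$ means that the unit ball of $A$ lies within distance $\gamma$ of $B$, and a unitary $u$ implements this near inclusion if $uAu^*\subseteq B$. Christensen \cite{Ch} proved that a small near inclusion is implemented by a unitary close to the identity when $A$ is finite dimensional, and when $A$ and $B$ are von Neumann algebras with $A$ injective. He obtained the same conclusion when $B$ is an injective von Neumann algebra and $A$ has the similarity property. In \cite{CSSW}, Christensen, Sinclair, Smith and White look for a C$^*$-algebraic version of this last result. They embed $A$ into $B$ when $B$ is separable and type $\mathrm I$ and $A$ has the similarity property, with no uniform control on the embedding. They end by asking exactly which near inclusions can be implemented by a unitary close to the identity. We answer this question in terms of the containing algebra, for every separable $B$.

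The closest earlier work consists of two results of Johnson, which point in opposite directions. Unitaries close to the identity always exist when $B$ is separable and subhomogeneous \cite{J3}, but they need not exist when $B=C[0,1]\otimes\mathbb K$ \cite{J1}. The embedding theorems for nuclear algebras in \cite{CSSWW,HKW} give control only on finite sets. In the two-sided setting of Kadison and Kastler \cite{KK}, algebras with continuous trace and certain extensions were studied in \cite{PR,Kh}, and the spatial isomorphism problem for separable nuclear algebras was solved in \cite{CSSWW}. Recent preprints announce that the similarity problem has a positive solution \cite{OA1} and that close von Neumann algebras are always conjugate by a unitary close to the identity \cite{OA2}. They also announce counterexamples for near inclusions of von Neumann algebras \cite{OA3} and for close separable C$^*$-algebras \cite{OA4}. We make no use of these preprints.

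Our answer is given by a single invariant. Let $\kappa(B)$ be the least $n$ such that, after factoring out the ideal generated by the minimal projections $n$ times in succession, we reach an algebra whose irreducible representations have dimension at most $n$. Put $\kappa(B)=\infty$ if there is no such $n$. Thus $\kappa(B)$ is finite precisely when $B$ has a scattered ideal of finite height with subhomogeneous quotient. Theorems \ref{thm:pos} and \ref{thm:main} establish the following dichotomy for a separable C$^*$-algebra $B$, in each of its faithful representations.

\begin{enumerate}[(1)]
\item\label{I1} If $\kappa(B)\le n$ and $\gamma\le 10^{-6}/n$, then every near inclusion $A\subseteq_\gamma B$ is implemented by a unitary $u$ with $\|u-1\|\le 51000\,n\gamma$. No hypothesis on $A$ is needed.
\item\label{I2} If $\kappa(B)=\infty$, then for every $\gamma>0$ there is a commutative C$^*$-algebra $A\subseteq_\gamma B$ such that no linear map $A\to B$ is closer to the inclusion map of $A$ than the zero map is. In particular every implementing unitary has $\|u-1\|\ge 1/2$.
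\end{enumerate}

\noindent There is no intermediate behaviour, and the best constant in (\ref{I1}) lies between fixed multiples of $(\kappa(B)-1)^{1/2}$ and $\kappa(B)$. In Theorem \ref{thm:close} we turn to close algebras. We show that $\kappa(B)$ is finite if and only if every hereditary subalgebra of $B$ satisfies the strong form of the Kadison--Kastler conjecture. A stable separable C$^*$-algebra satisfies it if and only if it is scattered of finite height.

To prove (\ref{I1}) we move $A$ into $B^{**}$ by Christensen's theorem and then correct it along a composition series of length $4n$, adapted to both algebras. Each step adds a fixed multiple of $\gamma$ to the error. For (\ref{I2}) we show that a large value of $\kappa$ forces $B$ to contain an infinitely branching tree of matrix algebras. We make a small rotation at each node, with a sign which no element of $B$ can anticipate, and average over the signs. This is analogous to the growth of projection constants of the spaces $C(X)$ with the Cantor--Bendixson height of $X$, which goes back to Amir \cite{Am}.

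\section{Near inclusions and the invariant $\kappa$}\label{sec2}

Here we fix terminology, define $\kappa$, and find the subalgebras which detect its value. Ideals are closed and two-sided, and the matrix units $e_{ij}$ of $\M_{n+1}$ are indexed by $0\le i,j\le n$.

\begin{definition}
For C$^*$-algebras $A,B\subseteq\BH$ and $\gamma>0$, the notation $A\subseteq_\gamma B$ means that $\dist(a,B)\le\gamma\|a\|$ for all $a\in A$. We denote the inclusion map of $A$ into $\BH$ by $\iota$, and the Hausdorff distance between the unit balls of $A$ and $B$ by $d(A,B)$.
\end{definition}

\noindent Unlike \cite{CSSW}, we do not ask that $\dist(a,B)$ be attained. The two conventions differ by an arbitrarily small change in $\gamma$.

\begin{lem}\label{lem:polar}
Let $X$ be an element of a unital ${\mathrm C}^*$-algebra with $\|X-1\|\le\delta<1$, and let $W=X|X|^{-1}$. Then
\begin{equation}
\|W-1\|\le\sqrt2\,\delta,\qquad \|(1-\delta^2)^{1/2}W-1\|\le\delta .
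\end{equation}
If $X$ intertwines two $^*$-homomorphisms, then so does $W$.
\end{lem}

\begin{proof}
Put $c=(1-\delta^2)^{1/2}$ and let $\lambda$ lie in the spectrum of $W$. In a faithful representation, choose unit vectors $\xi_k$ with $\|W^*\xi_k-\bar\lambda\xi_k\|\to0$. Then $\langle X\xi_k,\xi_k\rangle-\lambda\langle|X|\xi_k,\xi_k\rangle\to0$. So the ray through $\lambda$ meets the disc with centre $1$ and radius $\delta$, whence $\operatorname{Re}\lambda\ge c$. This gives $|\lambda-1|^2\le2-2c\le2\delta^2$ and $|c\lambda-1|^2\le1-c^2=\delta^2$. If $\phi_1(a)X=X\phi_2(a)$ for all $a$, then $X^*X$ commutes with the range of $\phi_2$, and the last claim follows.
\end{proof}

A projection $p\ne0$ in $B$ is minimal if $pBp=\mathbb Cp$. The minimal projections generate an ideal $\soc(B)$, which is a $c_0$-direct sum of algebras of the form $\mathbb K(\Hs)$. Define ideals by $S_0(B)=0$ and $S_{j+1}(B)/S_j(B)=\soc(B/S_j(B))$. This is the start of the Cantor--Bendixson sequence studied in \cite{GK}, and $B$ is \emph{scattered of finite height} if $S_n(B)=B$ for some $n$.

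If $E$ is a hereditary subalgebra of $B$, then its minimal projections are minimal in $B$, while $E\cap\soc(B)$ is an algebra of compact operators and so is generated by minimal projections. Hence $\soc(E)=E\cap\soc(B)$, and by induction
\begin{equation}\label{eq:her}
S_j(E)=E\cap S_j(B),\qquad j\ge0.
\end{equation}

\begin{definition}
The invariant $\kappa(B)$ is the least $n\ge0$ for which $B/S_n(B)$ is $n$-subhomogeneous, that is, has no irreducible representation of dimension greater than $n$. If no such $n$ exists, then $\kappa(B)=\infty$.
\end{definition}

An algebra with $\kappa(B)<\infty$ has a finite composition series with liminary quotients, so it is type $\mathrm I$ and nuclear. The converse is far from true, as $C[0,1]\otimes\mathbb K$ shows.

Let $\T_n$ be the set of sequences of positive integers of length at most $n$, including the empty sequence $\emptyset$. We write $|s|$ for the length of $s$, $s|j$ for its initial segment of length $j$, and $s\prec t$ if $s$ is a proper initial segment of $t$. The children of $s$ are the sequences $(s,i)$, and the leaves are the sequences of length $n$. A finite subtree is a finite nonempty subset of $\T_n$ which is closed under initial segments.

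\begin{definition}
A \emph{tree of depth $n$} in a C$^*$-algebra is a family $(g_s)_{s\in\T_n}$ of positive elements of norm $1$ such that $g_sg_t=g_t$ when $s\prec t$, and $g_sg_t=0$ when $s$ and $t$ are incomparable. An \emph{$n$-block} is a C$^*$-algebra of the form $D\otimes\M_{n+1}$, where $D$ is generated by a tree of depth $n$.
\end{definition}

\noindent Such an algebra $D$ is separable and commutative. For a character $\chi$ of $D$, the nodes $s$ with $\chi(g_s)\neq0$ form a chain which is closed under initial segments.

\begin{lem}\label{lem:block}
A ${\mathrm C}^*$-algebra $B$ satisfies $\kappa(B)>n$ if and only if it contains an $n$-block. In particular $\kappa(B_0)\le\kappa(B)$ for every ${\mathrm C}^*$-subalgebra $B_0$ of $B$.
\end{lem}

\begin{proof}
Write $S_j=S_j(B)$. Suppose that $\kappa(B)\le n$ and that $D\otimes\M_{n+1}\subseteq B$ is an $n$-block. Its image in $B/S_n$ is $n$-subhomogeneous and so is zero. Thus $g_\emptyset\otimes1\in S_n$. If $g_s\otimes1\in S_j$, where $j=n-|s|\ge1$, then its image in $S_j/S_{j-1}$ is a compact operator. It acts as a unit on the pairwise orthogonal images of the elements $g_{(s,i)}\otimes1$, so only finitely many of these are nonzero. Hence $g_{(s,i)}\otimes1\in S_{j-1}$ for some $i$. After $n$ steps we find a leaf $y$ with $g_y=0$, a contradiction.

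For the converse we first show, by induction on $j$, that a hereditary subalgebra $E\not\subseteq S_j$ contains a tree of depth $j$. This is clear for $j=0$, so let $j\ge1$. Functional calculus gives positive contractions $g,g'\in E$ with $gg'=g'$ and $g'\notin S_j$. Let $E'=\ovl{g'Bg'}$. The image of $E'$ in $B/S_{j-1}$ is hereditary and is not contained in the socle, so it is infinite dimensional. It therefore has a positive element with infinite spectrum. Applying functions with disjoint supports to a positive lift, we obtain pairwise orthogonal positive elements $a_i\in E'\setminus S_{j-1}$ for $i\geq1$. Each $\ovl{a_iBa_i}$ contains a tree of depth $j-1$, and together with $g_\emptyset=g$ these form a tree of depth $j$.

Now let $\kappa(B)>n$, and take an irreducible representation $\pi$ of dimension greater than $n$ which vanishes on $S_n$. By Kadison's transitivity theorem, some subalgebra of $\pi(B)$ has $\M_{n+1}$ as a quotient. Cones over finite dimensional algebras are projective \cite[Chapter 10]{Lor}, so there is a $^*$-homomorphism $\sigma\colon C_0(0,1]\otimes\M_{n+1}\to B$ with $\pi\sigma\ne0$. Put $a=\sigma(\mathrm{id}\otimes e_{00})$, and let $v_i\in B^{**}$ be the partial isometry in the polar decomposition of $\sigma(\mathrm{id}\otimes e_{i0})$. Then $x\otimes e_{ij}\mapsto v_ixv_j^*$ embeds $\ovl{aBa}\otimes\M_{n+1}$ into $B$. Since $a\notin S_n$, the algebra $\ovl{aBa}$ contains a tree of depth $n$.
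\end{proof}

The next lemma will allow us to combine infinitely many examples into one.

\begin{lem}\label{lem:split}
If $\kappa(B)=\infty$, then $B$ contains pairwise orthogonal subalgebras $B_1,B_2,\dots$ such that $B_k$ is a $k$-block.
\end{lem}

\begin{proof}
It suffices to find, for a given $k\ge1$, a $k$-block $P$ and a subalgebra orthogonal to $P$ whose invariant is infinite. Take a $(2k+1)$-block $D\otimes\M_{k+1}\otimes\M_2\subseteq B$, and put
\begin{equation}
a=g_{(1)}\otimes1\otimes e_{00},\quad b=g_\emptyset\otimes1\otimes e_{00},\quad b'=g_\emptyset\otimes1\otimes e_{11}.
\end{equation}
Let $P=C^*(g_{(1,1,s)}:s\in\T_k)\otimes\M_{k+1}\otimes e_{00}$. Both $E_1=\ovl{(1-a)B(1-a)}$ and $\ovl{b'Bb'}$ are orthogonal to $P$, and the second of these is isomorphic to $E_2=\ovl{bBb}$. So it is enough to show that $\kappa(E_1)$ or $\kappa(E_2)$ is infinite.

Suppose that both are at most $n$, and let $\pi$ be an irreducible representation of $B$ vanishing on $S_n(B)$. Each $E_i$ acts irreducibly on its essential subspace, so by \eqref{eq:her} the operators $1-\pi(a)$ and $\pi(b)$ have rank at most $n$. As $1=(1-a)+ba$, the dimension of $\pi$ is at most $2n$. Thus $\kappa(B)\le2n$, a contradiction.
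\end{proof}

\section{Subhomogeneous C$^*$-algebras}\label{sec3}

In this section $A$ and $B$ are separable unital C$^*$-algebras, $0<\gamma\le1/300$, and $\rho\colon A\to B^{**}$ is a unital $^*$-homomorphism satisfying
\begin{equation}\label{eq:rho}
\dist(\rho(a),B)\le\gamma\|a\|,\qquad a\in A.
\end{equation}
For an ideal $I$ of $B$, let $z_I$ be the central projection with $I^{**}=z_IB^{**}$. We regard the multiplier algebra $M(I)$ as a subalgebra of $I^{**}$, and we identify $(B/I)^{**}$ with $(1-z_I)B^{**}$. The induced map $(1-z_I)\rho$ satisfies \eqref{eq:rho} relative to $B/I$, and it is always the map intended when we pass to a quotient.

\begin{definition}
An ideal $I$ of $B$ is \emph{tame} if there is a unital $^*$-homomorphism $\psi\colon A\to M(I)$ with $\|\psi-z_I\rho\|\le12\gamma$.
\end{definition}

\noindent The ideal $\soc(B)$ is tame, because its multiplier algebra is its second dual. Our aim is to decompose an $n$-subhomogeneous algebra into $3n$ tame pieces. For an irreducible representation $\pi$ of $B$, write $\rho_\pi$ for the composition of $\rho$ with the normal extension of $\pi$, and put $N_\pi=\rho_\pi(A)$.

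\begin{lem}\label{lem:lsc}
\begin{itemize}
\item[\rm (i)] For $a\in A$, the function $\pi\mapsto\|\rho_\pi(a)\|$ is lower semicontinuous on the spectrum of $B$. It is continuous on any subset on which all the functions $\pi\mapsto\|\pi(b)\|$, $b\in B$, are continuous.
\item[\rm (ii)] If $\pi_0$ is finite dimensional, then $N_{\pi_0}$ is isomorphic to a subalgebra of $N_\pi$ for all finite dimensional $\pi$ near $\pi_0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We may take $a\ge0$. Put $t=\|\rho_{\pi_0}(a)\|$. If $0<t'<t$, choose a continuous function $f$ with values in $[0,1]$ which vanishes on $[0,t']$ and has $f(t)=1$. Choose $b\in B$ with $\|\rho(f(a))-b\|<1/2$. Then $\|\pi(b)\|>1/2$ at $\pi_0$, and so for all nearby $\pi$. For these, $\rho_\pi(f(a))\ne0$ and $\|\rho_\pi(a)\|>t'$.

If instead $t'>t$, let $f$ vanish on $[0,t]$ and equal $1$ on $[t',\infty)$. Now $\|\pi_0(b)\|<1/2$. Whenever $\|\pi(b)\|<1/2$ we have $\|\rho_\pi(f(a))\|<1$, and so $\|\rho_\pi(a)\|<t'$. This gives the second claim.

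(ii) Write $N_{\pi_0}=\bigoplus_i\M_{k_i}$. By projectivity there are $^*$-homomorphisms $\sigma_i\colon C_0(0,1]\otimes\M_{k_i}\to A$ with orthogonal ranges and $\rho_{\pi_0}\sigma_i\ne0$. By (i), $\rho_\pi\sigma_i\ne0$ for $\pi$ near $\pi_0$. When $\pi$ is finite dimensional, the range of $\rho_\pi\sigma_i$ is then a nonzero direct sum of copies of $\M_{k_i}$.
\end{proof}

Recall that an $m$-homogeneous C$^*$-algebra $I$ consists of the continuous sections, vanishing at infinity, of a locally trivial bundle with fibres $I_y\cong\M_m$ over its spectrum $Y$ \cite{Fell}. The bounded continuous sections form $M(I)$. The quadratic iteration in the following proof is of the kind used in \cite{J2} and \cite{BOT}.

\begin{lem}\label{lem:hom}
Let $I$ be an $m$-homogeneous ideal of $B$ with spectrum $Y$. If $\dim N_y$ is a locally constant function of $y\in Y$, then $I$ is tame.
\end{lem}

\begin{proof}
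We regard $N_y$ as a subalgebra of $I_y$, with inclusion map $\iota_y$. Each $b\in B$ defines a continuous section, so $y\mapsto\|\rho_y(a)\|$ is continuous by Lemma \ref{lem:lsc}. Call a family of self-adjoint linear maps $L_y\colon N_y\to I_y$ continuous if $y\mapsto L_y(\rho_y(a))$ is a continuous section for each $a\in A$.

We first construct a continuous family with $\|L_y-\iota_y\|\le3\gamma$. Fix $y_0$, trivialise the bundle near $y_0$, and choose self-adjoint $a_1,\dots,a_r\in A$ whose images form a basis of $N_{y_0}$. The function $(c,y)\mapsto\|\sum_ic_i\rho_y(a_i)\|$ is continuous on $\mathbb C^r\times Y$. So the elements $\rho_y(a_i)$ stay linearly independent near $y_0$, and by hypothesis they form a basis of $N_y$. The coordinates $c_i(a,y)$ of $\rho_y(a)$ in this basis are continuous in $y$, since
\begin{equation}
\Big\|\rho_y\Big(a-\sum_ic_i(a,y_1)a_i\Big)\Big\|\to0\quad\text{as }y\to y_1.
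\end{equation}
Thus $L_y(\rho_y(a_i))=\rho_{y_0}(a_i)$ defines a continuous family near $y_0$.

Given $x$ in the span of the $a_i$, choose $a\in A$ with $\rho_{y_0}(a)=\rho_{y_0}(x)$ and $\|a\|=\|\rho_{y_0}(x)\|$. Then $\|\rho_y(a-x)\|\to0$ as $y\to y_0$, so \eqref{eq:rho} gives
\begin{equation}
\limsup_{y\to y_0}\|\rho_y(x)-\rho_{y_0}(x)\|\le2\gamma\|\rho_{y_0}(x)\|.
\end{equation}
By compactness of the unit sphere of this span, $\|L_y-\iota_y\|\le3\gamma$ near $y_0$. A partition of unity now produces a continuous family on all of $Y$ with the same bound.

Next we show that a continuous family $L$ gives rise to another one,
\begin{equation}
K_y(x)=\int L_y(xu^*)L_y(u)\,du,
\end{equation}
where we integrate against Haar measure on the unitary group of $N_y$. Invariance of this measure shows that $K_y$ is self-adjoint. We have $\int u^*\otimes u\,du=\sum_ix_i\otimes x^i$, where $(x_i)$ and $(x^i)$ are any dual bases for the bilinear form which sends $(x,x')$ to the trace of left multiplication by $xx'$ on $N_y$. (On a summand $\M_k$ both sides equal $k^{-1}\sum_{i,j}e_{ij}\otimes e_{ji}$.) The structure constants of $N_y$ in a local basis $\rho_y(a_i)$ are continuous. Hence this tensor is $\sum_{i,j}\beta_{ij}(y)\rho_y(a_i)\otimes\rho_y(a_j)$ with $\beta_{ij}$ continuous, and so $K$ is continuous.

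Now suppose that $L$ is continuous and that $\|L_y-\sigma_y\|\le\vp\le1/100$, where the $\sigma_y\colon N_y\to I_y$ are unital $^*$-homomorphisms depending on $y$ in an arbitrary way. Suppress $y$, and put $R=L-\sigma$, $Z=\int R(u^*)\sigma(u)\,du$ and $X=1+Z$. Then $\|Z\|\le\vp$ and $\int R(xu^*)\sigma(u)\,du=Z\sigma(x)$. Expanding $K$, we get
\begin{equation}
K(x)=X\sigma(x)X^*-Z\sigma(x)Z^*+\int R(xu^*)R(u)\,du,
\end{equation}
so that $\|K(x)-X\sigma(x)X^*\|\le2\vp^2\|x\|$. Define
\begin{equation}
L'(x)=K(1)^{-1/2}K(x)K(1)^{-1/2},\qquad \sigma'(x)=W\sigma(x)W^*,
\end{equation}
where $W=(XX^*)^{-1/2}X=X|X|^{-1}$. The family $L'$ is continuous. Both $K(1)$ and $XX^*$ are bounded below by $0.97$, so their inverse square roots differ by at most $1.1\vp^2$. It follows that $\|L'-\sigma'\|\le5\vp^2\le\vp/20$, while $\|\sigma'-\sigma\|\le3\vp$ by Lemma \ref{lem:polar}.

Iterate this step, starting from $\sigma=\iota$ and $\vp=3\gamma$. The two sequences converge uniformly to a common limit, which is a continuous family of unital $^*$-homomorphisms $\sigma^\infty_y$ with $\|\sigma^\infty_y-\iota_y\|\le10\gamma$. Define $\psi\colon A\to M(I)$ by $\psi(a)(y)=\sigma_y^\infty(\rho_y(a))$. For $b\in B$, the norm of $\psi(a)-z_Ib\in M(I)$ can be computed in the fibres, and it is at most $10\gamma\|a\|+\|\rho(a)-b\|$. Hence $\|\psi(a)-z_I\rho(a)\|\le12\gamma\|a\|$.
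\end{proof}

\begin{lem}\label{lem:series}
If $B$ is $n$-subhomogeneous, then there are ideals $0=J_0\subseteq J_1\subseteq\dots\subseteq J_{3n}=B$ such that each $J_{r+1}/J_r$ is tame in $B/J_r$.
\end{lem}

\begin{proof}
For $N=\bigoplus_i\M_{k_i}$ put $\ell(N)=\sum_i(2k_i-1)$. If $N$ is a subalgebra of $N'=\bigoplus_j\M_{k'_j}$ with multiplicities $m_{ij}$, then $2k_j'-1\ge\sum_im_{ij}(2k_i-1)$. Equality holds only when the $j$th summand of $N'$ is filled by one copy of one summand of $N$. Summing over $j$, we see that $\ell(N)\le\ell(N')$, with equality only if $N=N'$.

By Lemma \ref{lem:lsc} (ii), $\pi\mapsto\ell(N_\pi)$ is lower semicontinuous on the spectrum of $B$, and so is $\pi\mapsto\dim\pi$ \cite[3.6.3]{Dix}. Their sum $f$ takes integer values between $1$ and $3n$. Let $J_r$ be the ideal corresponding to the open set $\{f>3n-r\}$.

The spectrum of $J_{r+1}/J_r$ is a level set of $f$, and on a level set both terms of the sum are locally constant. So $J_{r+1}/J_r$ is a finite direct sum of homogeneous algebras. By Lemma \ref{lem:lsc} (ii) and the first paragraph, $\dim N_\pi$ is locally constant on its spectrum. Now apply Lemma \ref{lem:hom} to each summand.
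\end{proof}

\section{Extensions}\label{sec4}

This section contains the proof of statement (\ref{I1}). In the two lemmas below we keep the notation of Section \ref{sec3} and assume also that $A$ is nuclear. Two known results will be used.

The first is Haagerup's theorem \cite{Ha}, in the form used in \cite[Section 3]{CSSWW}. There is a sequence of convex combinations $m_k=\sum_i\lambda_{k,i}\,a_{k,i}^*\otimes a_{k,i}$, with $\|a_{k,i}\|\le1$, such that $\sum_i\lambda_{k,i}a_{k,i}^*a_{k,i}\to1$ and $am_k-m_ka\to0$ in the projective norm for all $a\in A$. Given unital $^*$-homomorphisms $\phi_1,\phi_2$ from $A$ into a C$^*$-algebra, and a bounded sequence $(x_k)$ in that algebra, put $\tilde x_k=\sum_i\lambda_{k,i}\phi_1(a_{k,i}^*)x_k\phi_2(a_{k,i})$. Then
\begin{equation}\label{eq:av}
\begin{gathered}
\|\phi_1(a)\tilde x_k-\tilde x_k\phi_2(a)\|\to0,\qquad a\in A,\\
\|\tilde x_k-x_k\|\le\max_i\|\phi_1(a_{k,i}^*)x_k-x_k\phi_2(a_{k,i}^*)\|+o(1).
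\end{gathered}
\end{equation}

The second is a special case of the countable degree one saturation of corona algebras, due to Farah and Hart \cite{FH}. Let $I$ be separable and let $\phi_1,\phi_2\colon A\to M(I)/I$ be $^*$-homomorphisms. If $(\tilde x_k)$ satisfies the first line of \eqref{eq:av} and $\limsup_k\|\tilde x_k-1\|\le\delta<1$, then there is $x\in M(I)/I$ with $\|x-1\|\le\delta$ and $\phi_1(a)x=x\phi_2(a)$ for all $a\in A$.

We measure errors by intertwiners rather than by distances between homomorphisms. This is what makes the errors add along a composition series, instead of multiplying.

\begin{definition}
The map $\rho$ is \emph{$\delta$-correctable} if there are a unital $^*$-homomorphism $\theta\colon A\to B$ and $X\in B^{**}$ with $\|X-1\|\le\delta$ and $\theta(a)X=X\rho(a)$ for all $a\in A$.
\end{definition}

\begin{lem}\label{lem:glue}
Let $I$ be a tame ideal of $B$, and let $\delta+44\gamma<1$. If the induced map $A\to(B/I)^{**}$ is $\delta$-correctable, then $\rho$ is $(\delta+44\gamma)$-correctable.
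\end{lem}

\begin{proof}
Write $z=z_I$. Let $\psi\colon A\to M(I)$ witness tameness, and let $\theta\colon A\to B/I$ and $X\in(B/I)^{**}$ witness correctability. Let $q\colon M(I)\to M(I)/I$ be the quotient map, and let $\tau(\dot b)=q(zb)$ be the Busby invariant, where $\dot b=b+I$.

For each $a$ in the unit ball of $A$ choose $b_a\in B$ with $\|\rho(a)-b_a\|\le2\gamma$. Then $\|\theta(a)X-X\dot b_a\|<4\gamma$ and $\|\psi(a)-zb_a\|\le14\gamma$. Fix $k$ and put $F=\{a_{k,i}^*\}_i$. The weak$^*$-closure, in the second dual, of the convex set
\begin{equation}
\big\{(\theta(a)x-x\dot b_a)_{a\in F}:x\in B/I,\ \|x-1\|\le\delta\big\}
\end{equation}
contains a point of norm less than $4\gamma$. By the Hahn--Banach theorem, so does the set itself. Let $x_k\in M(I)/I$ be the image under $\tau$ of a corresponding $x$. Then $\|x_k-1\|\le\delta$ and
\begin{equation}
\|\tau\theta(a)x_k-x_kq\psi(a)\|\le4\gamma+2\cdot14\gamma=32\gamma,\qquad a\in F.
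\end{equation}
Put $\delta'=\delta+32\gamma$. By \eqref{eq:av} and saturation, $\tau\theta$ and $q\psi$ have an intertwiner in $M(I)/I$ within $\delta'$ of $1$. Lift it to an element of $M(I)$ within $\delta'$ of $1$, and let $W$ be the unitary in the polar decomposition of the lift. Lemma \ref{lem:polar} gives $q(W\psi(a)W^*)=\tau\theta(a)$. Since $B$ is the pullback of $q$ and $\tau$, the formula
\begin{equation}
\theta'(a)=W\psi(a)W^*\oplus\theta(a)\in zB^{**}\oplus(1-z)B^{**}
\end{equation}
defines a unital $^*$-homomorphism from $A$ into $B$.

Finally, apply \eqref{eq:av} to $\psi$, $z\rho$ and the constant sequence $1$ in $I^{**}$. A weak$^*$-cluster point $X_0$ satisfies $\psi(a)X_0=X_0z\rho(a)$ and $\|X_0-1\|\le12\gamma$. The element
\begin{equation}
X'=(1-\delta'^2)^{1/2}WX_0\oplus X
\end{equation}
satisfies $\theta'(a)X'=X'\rho(a)$, and $\|X'-1\|\le\delta'+12\gamma$ by Lemma \ref{lem:polar}.
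\end{proof}

\begin{lem}\label{lem:bidual}
Suppose that $\kappa(B)\le n$ and $\gamma\le1/(300n)$. Then there is a unitary $W\in B^{**}$ with $W\rho(A)W^*\subseteq B$ and $\|W-1\|\le250n\gamma$.
\end{lem}

\begin{proof}
Take the ideals $S_0(B),\dots,S_n(B)$, followed by the preimages of the ideals given by Lemma \ref{lem:series} for $B/S_n(B)$. This is a series of length $4n$ in which each ideal is tame modulo its predecessor. Starting from the zero quotient and applying Lemma \ref{lem:glue} $4n$ times, we find that $\rho$ is $176n\gamma$-correctable. Now use Lemma \ref{lem:polar}.
\end{proof}

To reach the situation of \eqref{eq:rho} we use \cite[Theorem 4.3]{Ch}. If $M\subseteq_\gamma N$ are von Neumann algebras containing the identity operator, with $M$ injective and $\gamma<1/100$, then there is a unitary $v\in(M\cup N)''$ with $vMv^*\subseteq N$, $\|v-1\|\le150\gamma$ and $\|vxv^*-x\|\le100\gamma\|x\|$ for $x\in M$.

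\begin{thm}\label{thm:pos}
Let $A$ and $B$ be ${\mathrm C}^*$-subalgebras of $\BH$, at least one of which is separable. Suppose that $\kappa(B)\le n$, where $n\ge1$, and that $A\subseteq_\gamma B$ with $\gamma\le10^{-6}/n$. Then there is a unitary $u\in(A\cup B)''$ such that
\begin{equation}
uAu^*\subseteq B,\qquad\|u-1\|\le51000\,n\gamma.
\end{equation}
\end{thm}

\begin{proof}
If $B$ is separable then so is $A$, by \cite[Proposition 2.10]{CSSWW}. If $A$ is separable, Lemma \ref{lem:block} lets us replace $B$ by a separable subalgebra. So we may assume that both are separable.

Suppose first that $A$ is nuclear. Put $\tilde A=A+\mathbb C1$ and $\tilde B=B+\mathbb C1$. Then $\tilde A\subseteq_{2\gamma}\tilde B$, and $\kappa(\tilde B)\le n$ by \eqref{eq:her}. Let $C=C^*(\tilde A,\tilde B)$. Kaplansky's density theorem gives $\tilde A^{**}\subseteq_{2\gamma}\tilde B^{**}$ inside $C^{**}$, and $\tilde A^{**}$ is injective. Christensen's theorem provides a unitary $v\in C^{**}$ with $\|v-1\|\le300\gamma$ such that $\rho(a)=vav^*$ maps $\tilde A$ into $\tilde B^{**}$ and satisfies \eqref{eq:rho} with constant $202\gamma$.

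By Lemma \ref{lem:bidual} there is a unitary $W\in\tilde B^{**}$ with $W\rho(\tilde A)W^*\subseteq\tilde B$ and $\|W-1\|\le50500n\gamma$. Let $u$ be the image of $Wv$ under the canonical normal map $C^{**}\to(A\cup B)''$. Then $uAu^*\subseteq\tilde B$ and $\|u-1\|\le51000n\gamma$. The induced $^*$-homomorphism $A\to\tilde B/B$ has norm at most $\gamma+2\|u-1\|<1$, so it vanishes and $uAu^*\subseteq B$.

It remains to show that $A$ is automatically nuclear. If $\kappa(A)>n$, then $A$ contains an $n$-block $A_0$ by Lemma \ref{lem:block}. This is nuclear and $A_0\subseteq_\gamma B$, so $A_0$ embeds into $B$ by the case just proved. That contradicts Lemma \ref{lem:block}. Hence $\kappa(A)\le n$, and $A$ is nuclear.
\end{proof}

\section{Near inclusions of commutative C$^*$-algebras}\label{sec5}

We turn to statement (\ref{I2}). Fix a Banach limit $\operatorname{LIM}$. For a bounded function $F$ from the leaves of $\T_n$ into a finite dimensional normed space, put
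\begin{equation}\label{eq:mean}
\E F=\operatorname{LIM}_{i_1}\operatorname{LIM}_{i_2}\cdots\operatorname{LIM}_{i_n}F(i_1,\dots,i_n).
\end{equation}
Then $\|\E F\|\le\sup\|F\|$. If $F$ depends only on the signs $(-1)^{i_1},\dots,(-1)^{i_n}$, then $\E F$ is its average over independent uniform signs.

\begin{lem}\label{lem:neg}
Let $B\subseteq\BH$ be separable, let $B_0\subseteq B$ be an $n$-block with $n\ge1$, and let $0<\gamma<1$. Then the weak closure of $B_0$ contains a commutative ${\mathrm C}^*$-algebra $A$ such that $A\subseteq_\gamma B_0$ and every linear map $\theta\colon A\to B$ satisfies
\begin{equation}\label{eq:lower}
\|\theta-\iota\|\ge(1-\gamma^2)^{1/2}\big(1-(1-\gamma^2)^n\big)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Write $B_0=D\otimes\M_{n+1}$, and $\gamma=\sin\alpha$ with $0<\alpha<\pi/2$. For each leaf $y$ choose a character $\chi_y$ of $D$ with $\chi_y(g_y)=1$. By Arveson's theorem, $\chi_y\otimes\mathrm{id}$ extends to a unital completely positive map $\Phi_y\colon\BH\to\M_{n+1}$, and $B_0$ lies in its multiplicative domain.

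As $B$ is separable, the contractive linear maps $B\to\M_{n+1}$ form a compact metrisable space under pointwise convergence. We work from the leaves to the root, passing to a subsequence of the children of each node and relabelling. In this way we may assume that there are maps $\Phi_s\colon B\to\M_{n+1}$ for $|s|<n$ with
\begin{equation}\label{eq:conv}
\lim_{i\to\infty}\Phi_{(s,i)}(b)=\Phi_s(b),\qquad b\in B.
\end{equation}
Having done this, give each node $t=(s,i)$ the sign $d_t=(-1)^i$.

The weak closure of $B_0$ has the form $Z\otimes\M_{n+1}$ with $Z$ abelian. For $1\le j\le n$ define
\begin{equation}
G_j=\sum_{|t|=j}d_tg_t\in Z,\qquad U_j=\exp\big(\alpha G_j\otimes(e_{0j}-e_{j0})\big).
\end{equation}
The sum has orthogonal terms, so it converges strongly to a self-adjoint contraction. Put $u=U_1U_2\cdots U_n$. The elements $h_s=g_s\otimes e_{|s|+1,|s|+1}$, for $|s|<n$, are pairwise orthogonal. Let $A_0$ be the C$^*$-algebra they generate, and let $A=uA_0u^*$.

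We first check that $A\subseteq_\gamma B_0$. By density it suffices to consider $a\in C^*(h_s:s\in\Lambda)$, where $\Lambda$ is a finite subtree containing no leaves. Define $u_\Lambda\in B_0+\mathbb C1$ in the same way as $u$, but summing only over $t\in\Lambda$. Then $u_\Lambda au_\Lambda^*\in B_0$.

Evaluate at a character $\chi$ of $Z$. The nodes $s\in\Lambda$ with $\chi(g_s)\ne0$ form a chain $s_0\prec\dots\prec s_{m-1}$ with $|s_j|=j$. If $m=0$ then $\chi(a)=0$. Otherwise $\chi(a)$ is diagonal and supported in the coordinates $1,\dots,m$, so it commutes with $\chi(U_j)$ for $j>m$. For $1\le j<m$, the identity $G_jg_{s_j}=d_{s_j}g_{s_j}^2$ gives $\chi(G_j)=d_{s_j}\chi(g_{s_j})$. Hence $\chi(u_\Lambda)=\chi(U_1\cdots U_{m-1})$, and
\begin{equation}
\|\chi(uau^*-u_\Lambda au_\Lambda^*)\|=\|\chi(U_maU_m^*-a)\|\le\|a\|\sin\alpha,
\end{equation}
because $\chi(U_m)$ rotates the coordinates $0$ and $m$ through an angle of size at most $\alpha$. This proves the near inclusion.

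Now fix a leaf $y$, abbreviate $d_{y|j}$ to $d_j$, and consider the contraction
\begin{equation}
a_y=\sum_{j=1}^nd_j\,uh_{y|(j-1)}u^*\in A.
\end{equation}
Let $\theta\colon A\to B$ be bounded and linear. In the $j$th term of $\Phi_y(\theta(a_y))$, the element $b=\theta(uh_{y|(j-1)}u^*)$ of $B$ depends only on $i_1,\dots,i_{j-1}$. By \eqref{eq:conv}, the limits over $i_n,\dots,i_{j+1}$ turn this term into $(-1)^{i_j}\Phi_{y|j}(b)$. As $\Phi_{y|j}(b)$ converges when $i_j\to\infty$, the next Banach limit is zero. Thus
\begin{equation}\label{eq:zero}
\E\,\Phi_y(\theta(a_y))=0.
\end{equation}

To calculate $\Phi_y(a_y)$, note that $\Phi_y(g_y\otimes1)=1$ and $G_jg_y=d_jg_{y|j}g_y$. It follows that $\Phi_y(U_j)$ is the rotation $R_j=\exp(\alpha d_j(e_{0j}-e_{j0}))$. This is unitary, so $U_j$ is in the multiplicative domain of $\Phi_y$. Writing $e_0,\dots,e_n$ for the standard basis, we obtain $\Phi_y(a_y)=\sum_jd_jv_jv_j^*$, where
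\begin{equation}
\begin{gathered}
v_j=R_1\cdots R_ne_j=(\cos\alpha)e_j+d_j(\sin\alpha)w_{j-1},\\
w_{j-1}=R_1\cdots R_{j-1}e_0.
\end{gathered}
\end{equation}
The vector $w_{j-1}$ is independent of $d_j$ and has mean $(\cos\alpha)^{j-1}e_0$. Therefore
\begin{equation}
\E\,\Phi_y(a_y)=\sin\alpha\sum_{j=1}^n(\cos\alpha)^j(e_{j0}+e_{0j}).
\end{equation}
The norm of this matrix is $\cos\alpha\,(1-\cos^{2n}\alpha)^{1/2}$, and comparison with \eqref{eq:zero} gives \eqref{eq:lower}.
\end{proof}

All the ingredients of the dichotomy are now in place.

\begin{thm}\label{thm:main}
The following conditions on a nonzero separable ${\mathrm C}^*$-algebra $B\subseteq\BH$ are equivalent.
\begin{itemize}
\item[\rm (i)] $B$ has an ideal which is scattered of finite height and has subhomogeneous quotient; that is, $\kappa(B)<\infty$.
\item[\rm (ii)] There is a constant $L$ such that, for all sufficiently small $\gamma$, every near inclusion $A\subseteq_\gamma B$ is implemented by a unitary $u$ with $\|u-1\|\le L\gamma$.
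\item[\rm (iii)] For some $\gamma>0$, every near inclusion $A\subseteq_\gamma B$ is implemented by a unitary $u$ with $\|u-1\|<1/2$.
\item[\rm (iv)] For some $\gamma>0$, every commutative $A\subseteq_\gamma B$ admits a linear map $\theta\colon A\to B$ with $\|\theta-\iota\|<1$.
\end{itemize}
When they hold, the infimum $L(B)$ of the constants in {\rm (ii)} satisfies
\begin{equation}\label{eq:LB}
\tfrac12(\kappa(B)-1)^{1/2}\le L(B)\le51000\,\kappa(B).
\end{equation}
\end{thm}

\begin{proof}
The two forms of (i) agree by \eqref{eq:her}. Theorem \ref{thm:pos} shows that (i) implies (ii) and gives the upper bound in \eqref{eq:LB}. Clearly (ii) implies (iii). If $u$ implements a near inclusion, then $\theta(a)=uau^*$ satisfies $\|\theta-\iota\|\le2\|u-1\|$, so (iii) implies (iv). The right side of \eqref{eq:lower} is asymptotic to $n^{1/2}\gamma$ as $\gamma\to0$, so Lemmas \ref{lem:block} and \ref{lem:neg}, with $n=\kappa(B)-1$, give the lower bound.

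Suppose that $\kappa(B)=\infty$ and $0<\gamma<1$. Take orthogonal blocks $B_k$ from Lemma \ref{lem:split}, and apply Lemma \ref{lem:neg} to $B_k$ with the constant $\gamma k^{-1/4}$. The resulting algebras $A_k$ lie in the weak closures of the $B_k$. They therefore generate a commutative algebra $A=\bigoplus_kA_k$ with $A\subseteq_\gamma B$. The bounds in \eqref{eq:lower} tend to $1$ as $k\to\infty$, so every linear map $\theta\colon A\to B$ has $\|\theta-\iota\|\ge1$. Thus (iv) fails.
\end{proof}

\section{Close C$^*$-algebras}\label{sec6}

A C$^*$-algebra $E$ is \emph{strongly Kadison--Kastler stable} if for each $\vp>0$ there is $\gamma>0$ with the following property. Whenever $E$ is faithfully represented on $\Hs$ and $A\subseteq\BH$ satisfies $d(A,E)<\gamma$, there is a unitary $v$ with $vAv^*=E$ and $\|v-1\|<\vp$. The examples of Section \ref{sec5} are one-sided, so another construction is needed here. In the spirit of \cite{J1} and \cite{CC}, it uses matrices which almost commute with a chain of projections but are far from diagonal.

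For $k\ge1$ put $H_k=\sum_{j=1}^k1/j$. Let $C_k\in\M_{k+1}$ have zero diagonal and entries $c_{ij}=(2H_k|i-j|)^{-1}$ for $i\ne j$. Its row sums are at most $1$, so $\|C_k\|\le1$. By Hilbert's inequality each corner $(c_{ij})_{i\ge m>j}$ has norm at most $\vp_k=\pi/(2H_k)$.

Let $\mu_k$ be the distance from $\exp(i\pi C_k)$ to the diagonal matrices. If $\eta$ is the unit vector with equal positive coordinates and $\tr$ is the normalised trace, then
\begin{equation}
\langle C_k\eta,\eta\rangle=1-\frac{k}{(k+1)H_k}\to1,\qquad\tr(C_k^2)\le\frac{\pi^2}{12H_k^2}\to0.
\end{equation}
So the functional $x\mapsto\langle x\eta,\eta\rangle-\tr(x)$ takes values on $\exp(i\pi C_k)$ which tend to $-2$. It has norm at most $2$ and vanishes on diagonal matrices, so $\liminf_k\mu_k\ge1$.

\begin{lem}\label{lem:close}
Let $E\subseteq\BH$ be a ${\mathrm C}^*$-algebra and let $(g_s)$ be a tree of depth $k$ in $\BH$. Suppose that operators $x_s\in\BH$, with range projections $p_s$, satisfy
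\begin{itemize}
\item[\rm (a)] $x_s^*x_t=\delta_{st}g_s^2$ and $x_sx_t^*\in E$ for all $s,t\in\T_k$;
\item[\rm (b)] $\|\sum_{s\notin\Lambda}p_sb\|\to0$ for each $b\in E$, as $\Lambda$ increases through the finite subtrees.
\end{itemize}
Then there is a ${\mathrm C}^*$-algebra $A$ with $d(A,E)\le2\pi\vp_k$ such that every unitary $v$ with $vAv^*=E$ has $\|v-1\|\ge\mu_k$.
\end{lem}

\begin{proof}
For a finite subtree $\Lambda$ put $p_\Lambda=\sum_{s\in\Lambda}p_s$, $q_\Lambda=\sum_{s\notin\Lambda}p_s$ and
\begin{equation}
T_\Lambda=\sum_{t\in\Lambda}\sum_{s\prec t}c_{|s|,|t|}(x_sx_t^*+x_tx_s^*)\in E.
\end{equation}
In the polar decompositions $x_s=V_sg_s$ the partial isometries have orthogonal ranges, and $x_sx_t^*=V_sg_tV_t^*$ for $s\prec t$. Thus $T_\Lambda=V\tilde T_\Lambda V^*$, where $V$ is the row $(V_s)$ and $\tilde T_\Lambda$ is the matrix whose $(s,t)$ and $(t,s)$ entries are $c_{|s|,|t|}g_t$ for $s\prec t\in\Lambda$.

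At any character of $C^*(g_s:s\in\T_k)$, this matrix is supported on a chain and its entries lie between $0$ and those of $C_k$. So $\|T_\Lambda\|\le1$. For $\Lambda\subseteq\Lambda'$, the matrix corresponding to $(T_{\Lambda'}-T_\Lambda)p_\Lambda$ is dominated in the same way by a corner of $C_k$. Since each $p_sT_\Lambda p_t$ is eventually constant, the $T_\Lambda$ converge weakly to a self-adjoint contraction $T$, and
\begin{equation}
\|(T-T_\Lambda)p_\Lambda\|\le\vp_k,\qquad T-T_\Lambda=(T-T_\Lambda)(p_\Lambda+q_\Lambda).
\end{equation}

Put $u=\exp(i\pi T)$ and $u_\Lambda=\exp(i\pi T_\Lambda)$. As $q_\Lambda T_\Lambda=0$, for $b\in E$ we have
\begin{align}
\|(u-u_\Lambda)b\|&\le\int_0^\pi\|(T-T_\Lambda)\exp(irT_\Lambda)b\|\,dr\notag\\
&\le\pi\vp_k\|b\|+2\pi\|q_\Lambda b\|.
\end{align}
By (b), $\limsup_\Lambda\|ubu^*-u_\Lambda bu_\Lambda^*\|\le2\pi\vp_k\|b\|$. The same holds with $-T$ in place of $T$, so $A=uEu^*$ satisfies $d(A,E)\le2\pi\vp_k$.

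For each leaf $y$ choose a state on $\BH$ taking the value $1$ at $g_y$, and let $(\sigma_y,\xi)$ be its GNS representation. The vectors $\xi_j=\sigma_y(x_{y|j})\xi$, for $0\le j\le k$, are orthonormal. Let $\Phi_y\colon\BH\to\M_{k+1}$ be the compression of $\sigma_y$ to their span. From (a),
\begin{equation}
Tx_{y|j}g_y=\sum_{l\ne j}c_{lj}\,x_{y|l}\,g_{y|j}^2g_y.
\end{equation}
So this span is invariant under $\sigma_y(T)$, which acts on it as $C_k$. Hence $\Phi_y(u)=\exp(i\pi C_k)$.

Suppose that $vAv^*=E$, so that $w=vu$ normalises $E$. Let $j<l$, and put $s=y|j$, $t=y|l$ and $h=x_sx_s^*\in E$. Since $\sigma_y(h)\xi_j=\xi_j$ and $\sigma_y(p_t)\xi_l=\xi_l$, the $(l,j)$ entry of $\Phi_y(w)$ has modulus at most $\|p_twhw^*\|$. As $whw^*\in E$, condition (b) shows that this tends to $0$ when the last entry of $t$ tends to infinity. The same argument applies to $w^*$. So, with $\E$ as in \eqref{eq:mean}, the matrix $\E\,\Phi_y(w)$ is diagonal, and
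\begin{equation}
\|v-1\|=\|w-u\|\ge\|\E\,\Phi_y(w)-\exp(i\pi C_k)\|\ge\mu_k.
\end{equation}
This is the required estimate.
\end{proof}

\begin{thm}\label{thm:close}
The following conditions on a separable ${\mathrm C}^*$-algebra $B$ are equivalent.
\begin{itemize}
\item[\rm (i)] $\kappa(B)<\infty$.
\item[\rm (ii)] Every ${\mathrm C}^*$-subalgebra of $B$ is strongly Kadison--Kastler stable.
\item[\rm (iii)] Every hereditary subalgebra of $B$ is strongly Kadison--Kastler stable.
\end{itemize}
If $B\cong B\otimes\mathbb K$, then $B$ is strongly Kadison--Kastler stable if and only if it is scattered of finite height.
\end{thm}

\begin{proof}
Assume (i) and let $E\subseteq B$. Then $\kappa(E)<\infty$ by Lemma \ref{lem:block}. If $d(A,E)$ is small, Theorem \ref{thm:pos} gives a unitary $v$ close to $1$ with $vAv^*\subseteq E$. Also $E\subseteq_\delta vAv^*$ for some $\delta<1$, so Riesz's lemma gives $vAv^*=E$. Thus (i) implies (ii), which implies (iii).

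Suppose that $\kappa(B)=\infty$. Represent $B$ faithfully, and take orthogonal blocks $B_k$, with trees $(g^k_s)$, from Lemma \ref{lem:split}. Let $E$ be the hereditary subalgebra generated by the pairwise orthogonal elements $h^k_s=g_s^k\otimes e_{|s|,|s|}$, for all $k$ and all $s\in\T_k$. For fixed $k$, the operators $x_s=g_s^k\otimes e_{|s|,0}$ satisfy condition (a) of Lemma \ref{lem:close} for the tree $(g_s^k\otimes e_{00})$. Condition (b) holds because $E$ is the closed span of the sets $h^l_sBh^m_t$. Since $\vp_k\to0$ and $\liminf\mu_k\ge1$, the algebra $E$ is not strongly Kadison--Kastler stable. So (iii) implies (i).

A stable algebra $B$ has no finite dimensional irreducible representations, so $\kappa(B)<\infty$ exactly when it is scattered of finite height. If $\kappa(B)=\infty$, then $B$ contains a tree $(g_s)$ of any depth $k$. Lemma \ref{lem:close} applies to $E=B\otimes\mathbb K(\ell^2(\T_k))\cong B$, with $x_s=g_s\otimes e_{s,\emptyset}$ and the tree $(g_s\otimes e_{\emptyset,\emptyset})$. Letting $k\to\infty$ completes the proof.
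\end{proof}

The invariant is usually easy to compute. It equals $1$ for the Toeplitz algebra, and for every algebra with commutative quotient by an ideal of compact operators. It is infinite for every algebra which is not type $\mathrm I$. It is also infinite for every separable algebra with uncountably many inequivalent infinite dimensional irreducible representations, since each $S_n(B)$ has countable spectrum. By Thoma's theorem \cite{Th}, the full C$^*$-algebra of a countable discrete group satisfies the conditions of Theorems \ref{thm:main} and \ref{thm:close} exactly when the group is virtually abelian.

Lemma \ref{lem:bidual} also bears on Ulam stability. Approximate $^*$-homomorphisms into von Neumann algebras are shown to be uniformly close to $^*$-homomorphisms in the preprints \cite{AFT}, for commutative domains, and \cite{Ulam}, for nuclear domains. Apply these results in $B^{**}$, adjoin units, and use Lemma \ref{lem:bidual}. It follows that the same holds for maps from separable nuclear algebras into a separable algebra $B$ with $\kappa(B)<\infty$. When $\kappa(B)=\infty$ it fails already for commutative domains, as one sees by choosing approximants in $B$ for the elements of the algebra $A$ in the proof of Theorem \ref{thm:main}.

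Two questions are not settled here. We have not closed the gap between the two bounds in \eqref{eq:LB}. Nor have we characterised strong Kadison--Kastler stability for an individual algebra which is not stable, where it can be strictly weaker than $\kappa(B)<\infty$. For example, $B=\bigoplus_mC[0,1]\otimes\M_m$ has $\kappa(B)=\infty$. However, an algebra close to $B$ is nuclear by \cite[Theorem 6.5]{Ch}, and each of the associated algebras $N_y$ is a full fibre. Lemma \ref{lem:hom}, applied to every summand, shows that $B$ is tame in its unitisation. One application of Lemma \ref{lem:glue}, followed by the arguments for Theorems \ref{thm:pos} and \ref{thm:close}, then shows that $B$ is strongly Kadison--Kastler stable.

\end{document}
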